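\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\textbf{#1)} #2}\par\nopagebreak\medskip\noindent}

\begin{document}

\title{\textbf{Pointwise convergence for concave dispersion in higher dimensions: the role of the cubic term}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this paper, we study the flow $e^{it|D|^a}$ on $\R^n$ for $0<a<1$. When $n\geq3$, the best known condition for almost everywhere convergence to data in $H^s$ was Cowling's condition $s>\frac a2$, from 1983. We prove convergence for $s>\frac a2-\frac{a}{8(n+2)}$. The underlying maximal estimate holds for every dispersion relation whose Hessian is Lorentzian and whose cubic term does not vanish on null directions. We show that in this class the best possible gain is exactly of order $1/n$, and that the Du--Zhang bound fails for $n\geq3$. For the same class, we determine in every dimension the sharp discrete restriction constant, up to $N^\eps$ and up to the Stein--Tomas exponent. The proofs use a decoupling in which the partition of frequency space depends on the function.
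\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

We consider the equation $i\partial_tu+|D|^au=0$ on $\R^n\times\R$. For $a=2$ this is the Schr\"odinger equation, and for $a=\frac12$ it describes linear gravity waves on deep water. Carleson's problem asks for which $s$ we have
\begin{equation}\label{conv}
\lim_{t\to0}e^{it|D|^a}f(x)=f(x)\quad\text{almost everywhere, for all }f\in H^s(\R^n).
\end{equation}
We are interested in the concave range $0<a<1$. The Hessian of $|\xi|^a$ then has $n-1$ positive eigenvalues and one negative eigenvalue, so it has a cone of null directions. A quadric with this signature contains lines, and waves with frequencies on such a line travel without dispersing. The graph of $|\xi|^a$ leaves these lines at third order. The question is how much can be gained from this.

For $a=2$, L.~Carleson (\cite{Car}) and B.~Dahlberg and C.~Kenig (\cite{DK}) found the threshold $\frac14$ when $n=1$. For $n\geq3$, J.~Bourgain was the first to go below $\frac12$, with the condition $s>\frac12-\frac1{4n}$ (\cite{B13}). The threshold is $\frac{n}{2(n+1)}$ by the works of J.~Bourgain (\cite{B16}), X.~Du, L.~Guth and X.~Li (\cite{DGL}) and X.~Du and R.~Zhang (\cite{DZ}); see \cite{OAI} for the endpoint. C.-H.~Cho and H.~Ko extended the sufficient condition to $a>1$ (\cite{CK}). For indefinite quadratic symbols, on the contrary, nothing can be gained over $\frac12$, as shown by K.~Rogers, A.~Vargas and L.~Vega (\cite{RVV}, see also \cite{BEH}). For $0<a<1$, M.~Cowling proved \eqref{conv} for $s>\frac a2$ (\cite{Cow}), and B.~Walther obtained $s>\frac a4$ for $n=1$ and for radial data (\cite{W95,W01}). Very recently, J.~Chen, D.~Fan and Z.~Liu reached $s=\frac a4$ on the line (\cite{CFL}) and, with D.~Zheng, $s=\frac a3$ in the plane (\cite{CFLZ}). To our knowledge, Cowling's condition has remained the best one for general data when $n\geq3$.

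The same geometry appears for exponential sums. For $N^{-1}$-separated frequencies on a hypersurface with this signature, the decoupling theorem of J.~Bourgain and C.~Demeter (\cite{BD17}) gives an $L^p$ estimate with a loss $N^{\frac12-\frac1p}$. L.~Guth, D.~Maldague and C.~Oh removed this loss, on large balls, for polynomial surfaces of $\R^3$ without lines (\cite{GMO}). They decouple into a fixed family of flat boxes. They also show that no such decoupling holds without a power loss in higher dimensions, where there is a continuum of null directions. We get around this obstruction by choosing the boxes according to the function (Lemma \ref{null}).

We obtain a sharp result for exponential sums (Theorem \ref{sums}) and we prove \eqref{conv} for $s>\frac a2-\frac a{8(n+2)}$ (Theorem \ref{main}). We do not determine the threshold in \eqref{conv}. Section \ref{decoupling} contains the statements and the decoupling argument. There we reduce the dimension as in J.~Bourgain and L.~Guth (\cite{BG}), and we use the multiscale iteration of \cite{BD15,BDguide} and rescalings along null directions as in \cite{GMO}. In Section \ref{applications} we deduce the theorems and construct the examples. Appendix \ref{useful} collects the known estimates that we need.

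\subsection{Notations}

Throughout, $n\geq2$ and
\[
p=\frac{2(n+2)}n,\qquad \gamma=\frac12-\frac1p=\frac1{n+2}.
\]
We write $z=(x,t)\in\R^{n+1}$, with dual variables $(\xi,\tau)$. The spectrum of a function is the support of its Fourier transform. We denote by $B$ the closed unit ball of $\R^n$. An $s$-cube is a half-open dyadic cube of $\R^n$ with side $s$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $n$, on the symbol and on exponents such as $\eps$ and $\eta$, but never on the scales or on the functions.

If $U$ is an ellipsoid centered at $0$, with associated norm $|\cdot|_U$, then $w_U$ is the multiple of $\exp(-|z|_U^{1/2})$ with integral $1$. We write $w_r$ when $U$ is the ball of radius $r$. We fix a Schwartz function $\chi$ with spectrum in the unit ball, such that $|\chi|\geq1$ on $[-1,1]^{n+1}$ and $|\chi(z)|\lesssim\exp(-|z|^{2/3})$.

A \emph{family} is a finite collection $F=(F_\alpha)$ of Schwartz functions on $\R^{n+1}$, each attached to a point $\xi^\alpha\in\R^n$. We also write $F$ for $\sum F_\alpha$, and $F_S$ for the sum over $\xi^\alpha\in S$. We denote by $\Dec(S)$ the smallest constant such that
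\[
\Big\|\sum_{\alpha\in\mathcal A}F_\alpha\Big\|_p\leq \Dec(S)\Big(\sum_{\alpha\in\mathcal A}\|F_\alpha\|_p^2\Big)^{1/2}
\quad\text{for all }\mathcal A\subset\{\alpha:\xi^\alpha\in S\}.
\]
This constant depends on the family, and it is invariant under affine changes of $(\xi,\tau)$. We say that $F$ is an \emph{$h$-family for $\psi$} if $\xi^\alpha\in B$ and the spectrum of $F_\alpha$ lies within distance $h$ of $(\xi^\alpha,\psi(\xi^\alpha))$ for all $\alpha$. Finally,
\[
\cN_s(F)=\Big(\sum_{\sigma\ s\text{-cube}}\|F_\sigma\|_p^2\Big)^{1/2}.
\]

\section{Decoupling for Lorentzian dispersion relations}\label{decoupling}

\subsection{The model}

Let $\varphi$ be real and smooth near a compact set $K\subset\R^n$. We assume that, for all $\xi\in K$,
\begin{equation}\label{hyp}
\left\{
\begin{aligned}
&\varphi''(\xi)\text{ has $n-1$ positive eigenvalues and one negative eigenvalue},\\
&\varphi'''(\xi)(\zeta,\zeta,\zeta)\neq0\text{ whenever }\zeta\neq0\text{ and }\varphi''(\xi)(\zeta,\zeta)=0.
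\end{aligned}
\right.
\end{equation}
This condition is open, so it also holds on a neighborhood of $K$.

\begin{remark}\label{frac}
For $0<a<1$, the symbol $|\xi|^a$ satisfies \eqref{hyp} away from $0$. By symmetry and homogeneity it is enough to look at $(1,0,\dots,0)$. With $\zeta=(\zeta_1,\zeta')$, the quadratic and cubic Taylor terms there are
\[
\tfrac a2\big(|\zeta'|^2-(1-a)\zeta_1^2\big)\quad\text{and}\quad
\tfrac{a(a-1)(a-2)}6\zeta_1^3+\tfrac{a(a-2)}2\zeta_1|\zeta'|^2 .
\]
If the first one vanishes and $\zeta\neq0$, the second one equals $\frac13a(1-a)(a-2)\zeta_1^3\neq0$.
\end{remark}

After rescaling, only the following symbols will appear. For $\xi=(\xi_1,\xi_2,\xi'')$ and $|\kappa|\leq1$, we set
\[
Q(\xi)=\xi_1\xi_2+\tfrac12|\xi''|^2,\qquad \psi_\kappa(\xi)=Q(\xi)+\tfrac\kappa6\xi_1^3 .
\]
The gradient $v$ and the Hessian $H$ of $\psi_\kappa$ satisfy
\begin{equation}\label{vH}
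v(\xi)=\big(\xi_2+\tfrac\kappa2\xi_1^2,\ \xi_1,\ \xi''\big),\qquad H(\xi)^{-1}e=(e_2,\ e_1-\kappa\xi_1e_2,\ e'').
\end{equation}
In particular, $v$ is bi-Lipschitz on $2B$, uniformly in $\kappa$.

\subsection{Statement of the main results}

The first theorem improves the result of \cite{Cow} in all dimensions $n\geq3$.

\begin{thm}\label{main}
Let $0<a<1$ and $s>\frac a2-\frac a{8(n+2)}$. Then
\[
\Big\|\sup_{|t|\leq1}\big|e^{it|D|^a}f\big|\Big\|_{L^2(\R^n)}\lesssim\|f\|_{H^s(\R^n)},
\]
and \eqref{conv} holds.
\end{thm}

It follows from an estimate at unit frequency, in which the order $1/n$ of the gain is optimal.

\begin{thm}\label{maximal}
Assume \eqref{hyp}. If $\beta>\frac12-\frac1{8(n+2)}$, then for all $R\geq1$ and all $f$ with spectrum in $K$,
\begin{equation}\label{max}
\Big\|\sup_{|t|\leq R}\big|e^{it\varphi(D)}f\big|\Big\|_{L^2(\R^n)}\lesssim R^{\beta}\|f\|_2 .
\end{equation}
For every $n\geq3$, there are $\varphi$ and $K$ satisfying \eqref{hyp} for which \eqref{max} fails for all $\beta<\frac12-\frac1{3n}$.
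\end{thm}

Notice that $\frac12-\frac1{3n}>\frac n{2(n+1)}$ when $n\geq3$. Hence the bound of \cite{DZ} does not extend to the class \eqref{hyp}. For exponential sums, our upper and lower bounds match.

\begin{thm}\label{sums}
Assume \eqref{hyp}. Let $2\leq q\leq\frac{2(n+2)}n$, $N\geq1$, $R\geq N^2$, and let $\Lambda\subset K$ be $N^{-1}$-separated. Then, for every ball $B_R\subset\R^{n+1}$ of radius $R$ and every $\eps>0$,
\[
\Big(\frac1{|B_R|}\int_{B_R}\Big|\sum_{\xi\in\Lambda}c_\xi e^{i(x\cdot\xi+t\varphi(\xi))}\Big|^q\Big)^{1/q}
\lesssim N^\eps\big(1+NR^{-1/3}\big)^{\frac12-\frac1q}\|c\|_{\ell^2}.
\]
If $K$ has nonempty interior, this bound is sharp up to $N^\eps$ for all such $q$, $N$ and $R$.
\end{thm}

\subsection{Reduction of the dimension}

In this part, all families are families for $\psi_\kappa$, and the constants are uniform in $|\kappa|\leq1$. We fix $\eta\in(0,\frac12]$. The integer $m\geq3$ will depend only on $n$ and $\eta$, and the large constants $C_0$, $C_1$ only on $n$. For $\rho$ a small power of $\frac14$, we set
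\[
\cT_\rho(F)=\sum_{s\in\{\rho,\rho^2,\rho^4,\dots,\rho^{2^m}\}}s^{-\eta}\cN_s(F).
\]

\begin{definition}
Let $V\subset\R^n$ be an affine subspace of dimension $k$ and direction $E$, and let $\pi_E$ be the orthogonal projection on $E$.
\begin{itemize}
\item A family has \emph{type $(V,h)$} if it is an $h$-family and $\operatorname{dist}(v(\xi^\alpha),V)\leq h$ for all $\alpha$.
\item A point $\xi$ is \emph{$\rho$-degenerate} if $|\pi_EH(\xi)^{-1}e|\leq C_0\rho$ for some unit vector $e\in E$.
\item The $\rho$-cubes $\sigma_0,\dots,\sigma_k$ are \emph{transverse} if every simplex with one vertex in each $\pi_Ev(\sigma_j)$ has width at least $\rho$ in $E$.
\end{itemize}
\end{definition}

The first lemma is the ball inflation argument of \cite{BDguide}, carried out on slices of dimension $k+1$.

\begin{lemma}\label{broad}
Let $1\leq k\leq n$ and let $F$ have type $(V,C_1\rho^{2^m})$, with $\dim V=k$. Suppose that no $\xi^\alpha$ is $\rho$-degenerate. If $\sigma_0,\dots,\sigma_k$ are transverse, then
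\[
\Big\|\prod_{j=0}^k|F_{\sigma_j}|^{\frac1{k+1}}\Big\|_p\lesssim\rho^{\frac{\eta m}2-2n}\,\cT_\rho(F).
\]
\end{lemma}

\begin{proof}
Let $h=C_1\rho^{2^m}$ and take $v_0\in V$ with $|v_0|\lesssim1$. For $x_0\in E^\perp$, we define $G_\alpha(x,t)=F_\alpha(x_0+x-tv_0,t)$ on $E\times\R$. It is enough to prove the estimate for $G$, since we can then integrate in $x_0$ and use Minkowski's inequality.

\step{a}{The spectrum of the slices.}
A frequency $(\xi,\tau)$ becomes $(\pi_E\xi,\tau-v_0\cdot\xi)$. Let $s^2\gtrsim h$, let $\sigma$ be an $s$-cube containing a point $\xi^\sigma$ of the family, and let $v_\sigma=\pi_E(v(\xi^\sigma)-v_0)$. By Taylor's formula, the spectrum of $G_\sigma$ lies in a box of size $O(s)\times\dots\times O(s)\times O(s^2)$ normal to $(-v_\sigma,1)$.

Next, let $\xi,\tilde\xi$ be points of the family in the same $\rho$-cube. We have $v(\tilde\xi)-v(\xi)=e+O(h)$ with $e\in E$, hence $\tilde\xi-\xi=H(\xi)^{-1}e+O(h+\rho|\tilde\xi-\xi|)$. Since $\xi$ is not degenerate, we get for $C_0$ large enough
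\[
|\pi_E(\tilde\xi-\xi)|\geq\rho|\tilde\xi-\xi|-O(h).
\]
Therefore, if $s\leq\rho$ and $\sigma'$ runs over the $s^2$-cubes in $\sigma$, the $s^2$-neighborhoods of the spectra of the $G_{\sigma'}$ overlap $O(\rho^{-n})$ times. Plancherel's theorem and Proposition \ref{weights} give
\begin{equation}\label{orth}
|G_\sigma|^2*w_{s^{-2}}\lesssim\rho^{-n}\sum_{\sigma'\subset\sigma}|G_{\sigma'}|^2*w_{s^{-2}}.
\end{equation}

\step{b}{From the scale $s$ to the scale $s^2$.}
For the $s$-cubes $\sigma$, we set $g_\sigma=|G_\sigma|^2*w_{1/s}$ and
\[
\mathcal M(s)=\Big\|\prod_{j=0}^k\Big(\sum_{\sigma\subset\sigma_j}g_\sigma\Big)^{\frac1{2k+2}}\Big\|_p .
\]
We claim that, for $s=\rho^{2^l}$ with $0\leq l<m$,
\begin{equation}\label{inflate}
\mathcal M(s)\lesssim\rho^{-n}\mathcal M(s^2)^{1/2}\cN_s(G)^{1/2}.
\end{equation}
Let $U\subset E\times\R$ be a cube of side $s^{-2}$ and let $z\in U$. We write $[G]_q=(|G|^q*w_{s^{-2}}(z))^{1/q}$, $b=\max(1,\frac{pk}{2k+2})$ and $A_\sigma=[G_\sigma]_{2b}^2$, and we omit the cubes with $G_\sigma=0$.

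Let $T$ be the ellipsoid with one half-axis $\frac12s^{-2}$ along $(-v_\sigma,1)$ and the others equal to $2s^{-1}$. By Proposition \ref{weights}, $g_\sigma^b\lesssim|G_\sigma|^{2b}*w_T$. The right side is comparable to a constant on each translate of $T$, and its mean on any fixed dilate of $U$ is $O(A_\sigma^b)$. So on $U$, the function $g_\sigma^b$ is bounded by a combination of indicator functions of tubes with radius $s^{-1}$ and direction $(-v_\sigma,1)$, whose coefficients have sum $O(s^{-k}A_\sigma^b)$. By transversality, directions coming from $\sigma_0,\dots,\sigma_k$ have a determinant $\gtrsim\rho^k$. H\"older's inequality gives
\[
\Big(\sum g_\sigma\Big)^b\leq\Big(\sum A_\sigma\Big)^{b-1}\sum A_\sigma^{1-b}g_\sigma^b ,
\]
and then Proposition \ref{kakeya} gives
\[
\frac1{|U|}\int_U\prod_j\Big(\sum_{\sigma\subset\sigma_j}g_\sigma\Big)^{b/k}\lesssim\rho^{-1}\prod_j\Big(\sum_{\sigma\subset\sigma_j}A_\sigma\Big)^{b/k}.
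\]
By Jensen's inequality, we may replace $b/k$ with $\frac p{2k+2}\leq b/k$. Since $p\leq\frac{2(k+2)}k$, we have $\frac1{2b}\geq\frac14+\frac1{2p}$, so that $A_\sigma\leq[G_\sigma]_2[G_\sigma]_p$. Thus
\[
\frac1{|U|}\int_U\prod_j\Big(\sum_{\sigma\subset\sigma_j}g_\sigma\Big)^{\frac p{2k+2}}
\lesssim\rho^{-1}\Big(\sum_\sigma[G_\sigma]_p^2\Big)^{\frac p4}\prod_j\Big(\sum_{\sigma\subset\sigma_j}[G_\sigma]_2^2\Big)^{\frac p{4k+4}}.
\]
We insert \eqref{orth}, integrate in $z\in U$ and sum over a tiling by cubes $U$. The inequalities of Cauchy--Schwarz and Minkowski yield \eqref{inflate}.

\step{c}{Iteration.}
The left side of the lemma is $O(\mathcal M(\rho))$ by Proposition \ref{weights}, and $\mathcal M(s)\leq\cN_s(G)$. Hence \eqref{inflate} bounds it by a constant times
\[
\rho^{-2n}\,\cN_{\rho^{2^m}}(G)^{2^{-m}}\prod_{l=0}^{m-1}\cN_{\rho^{2^l}}(G)^{2^{-l-1}}.
\]
We conclude with $\cN_{\rho^{2^l}}(G)\leq\rho^{\eta2^l}\cT_\rho(G)$.
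\end{proof}

We call \emph{local seminorm at scale $\rho$} a sum $\Psi$ of $O(1)$ terms of the form
\[
c\Big(\sum_{P\in\cP}\|F_P\|_p^2\Big)^{1/2}\quad\text{or}\quad\Big(\sum_{P\in\cP}c_P^p\|F_P\|_p^p\Big)^{1/p},
\]
where each $\cP$ consists of disjoint unions of $\rho$-cubes and $0\leq c,c_P\lesssim\rho^{-1}$. Let $U$ run over a tiling of $\R^{n+1}$ by cubes with side $\rho^{-1}$ and centers $z_U$, and let $\chi_U(z)=\chi(\rho(z-z_U))$. The triangle inequality and Minkowski's inequality give
\begin{equation}\label{local}
\Psi(F)\lesssim\rho^{-1}\sum_{\sigma\ \rho\text{-cube}}\|F_\sigma\|_p,\qquad\sum_U\Psi(\chi_UF)^p\lesssim\Psi(F)^p .
\end{equation}

\begin{lemma}\label{descent}
The following holds if $m=m(n,\eta)$ is large enough. Let $1\leq k\leq n$ and let $\Psi$ be a local seminorm at scale $\rho$. Suppose that $\|G\|_p\lesssim\Psi(G)$ for all $V'$ of dimension $k-1$ and all families $G$ of type $(V',C_1\rho)$. Then every family $F$ as in Lemma \ref{broad} satisfies
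\[
\|F\|_p\lesssim\Psi(F)+\rho^\eta\cT_\rho(F).
\]
\end{lemma}

\begin{proof}
We have $\|F\|_p^p\leq\sum_U\|\chi_UF\|_p^p$. Let $c_U$ be the maximum of $\|\chi_UF_\sigma\|_p$ over the $O(\rho^{-n})$ $\rho$-cubes that meet $B$. We call $\sigma$ significant if $\|\chi_UF_\sigma\|_p\geq\rho^{n+1}c_U$. Consider the points $\pi_Ev(\xi^\alpha)$ with $\xi^\alpha$ in a significant cube. They all lie in a bounded dilate of a simplex of maximal volume with vertices among them. Moving the vertices by $O(\rho)$ changes the width by $O(\rho)$. So, for $C_1$ large enough, one of the following cases occurs.

\step{a}{The significant $v(\xi^\alpha)$ are within $C_1\rho$ of some $V'$ of dimension $k-1$.}
The significant part of $\chi_UF$ then has type $(V',C_1\rho)$. We apply the hypothesis to it and control the other cubes by the first inequality in \eqref{local}. This gives $\|\chi_UF\|_p\lesssim\Psi(\chi_UF)+c_U$. We sum with the second inequality in \eqref{local} and with $\sum_Uc_U^p\lesssim\cN_\rho(F)^p\leq(\rho^\eta\cT_\rho(F))^p$.

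\step{b}{There are transverse significant cubes $\sigma_0,\dots,\sigma_k$.}
Let $q=\frac p{k+1}$. Below, the exponents $C$ depend only on $n$. By Proposition \ref{weights}, for all $z\in U$,
\[
\|\chi_UF\|_p^p\lesssim\rho^{-C}\prod_j\|\chi_UF_{\sigma_j}\|_p^q\lesssim\rho^{-C}\prod_j\|\chi_UF_{\sigma_j}\|_q^q\lesssim\rho^{-C}\prod_j|F_{\sigma_j}|^q*w_{1/\rho}(z).
\]
The sum over all such $U$ is therefore at most a constant times
\[
\rho^{-C}\max_{\sigma_0,\dots,\sigma_k\text{ transverse}}\ \sup_{z_0,\dots,z_k}\int\prod_j|F_{\sigma_j}(z-z_j)|^q\,dz .
\]
Translating the functions attached to $\sigma_j$ by $z_j$ changes neither their spectra nor $\cT_\rho(F)$. So Lemma \ref{broad} gives the bound $\rho^{-C}(\rho^{\eta m/2}\cT_\rho(F))^p$, which is enough for $m$ large.
\end{proof}

From now on $m$ is fixed in this way. We set $\rho_k=\rho^{2^{mk}}$ and $M=2^{m(n+1)}$, so that $\rho_{n+1}=\rho^M$. It remains to treat the degenerate points.

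\subsection{The cubic model}

When $\kappa$ is not too small, all degenerate points have almost the same first coordinate. This gives a decoupling in $\xi_1$.

\begin{prop}\label{cubic}
Let $\rho\leq|\kappa|\leq1$ and consider a $\rho^M$-family for $\psi_\kappa$. Then
\[
\Dec(B)\lesssim\rho^\eta\sup_I\,|I|^{-\eta}\,\Dec(\{\xi_1\in I\}),
\]
where $I$ runs over the intervals with $\rho^M\leq|I|\leq\rho$.
\end{prop}

\begin{proof}
We call slabs the sets $\{\xi_1\in I\}$ with $I$ dyadic of length $\rho$, and we set
\[
\Psi_k(G)=\Big(\sum_{P\text{ slab}}\|G_P\|_p^2\Big)^{1/2}+\sum_{j=1}^k\rho_j^\eta\cT_{\rho_j}(G).
\]
This is a local seminorm at scale $\rho_{k+1}$. We show by induction that $\|G\|_p\lesssim\Psi_k(G)$ for all $G$ of type $(V,C_1\rho_{k+1})$ with $\dim V=k$. The case $k=n$, applied to each subfamily, proves the proposition. For $k=0$, the points lie in $O(1)$ slabs because $v$ is bi-Lipschitz.

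Let $k\geq1$. Let $\xi,\tilde\xi$ be $\rho_k$-degenerate points of $G$, with unit vectors $e,\tilde e\in E$, and suppose that $\Delta=|\xi_1-\tilde\xi_1|\geq\rho$. Both $\tilde e\cdot H(\xi)^{-1}e$ and $e\cdot H(\tilde\xi)^{-1}\tilde e$ are $O(\rho_k)$. Subtracting and using \eqref{vH}, we get $|\kappa|\Delta|e_2\tilde e_2|\lesssim\rho_k$. By symmetry we may assume that
\[
|e_2|\lesssim\beta:=\big(\rho_k/(|\kappa|\Delta)\big)^{1/2},
\]
and we note that $\rho_k\lesssim\beta\leq\rho^3$. From
\[
e\cdot H(\xi)^{-1}e=2e_1e_2-\kappa\xi_1e_2^2+|e''|^2=O(\rho_k)
\]
we deduce that $|e''|\lesssim\beta^{1/2}$. Hence $H(\xi)^{-1}e=(0,\pm1,0)+O(\beta^{1/2})$. The vector $v(\xi)-v(\tilde\xi)$ is within $O(\rho_k)$ of $E$, so its scalar product with $H(\xi)^{-1}e$ is $O(\rho_k)$. Its second coordinate is $\pm\Delta$. Thus $\Delta\lesssim\beta^{1/2}$, that is, $\Delta^5\lesssim\rho_k/|\kappa|\leq\rho^7$. This is impossible for small $\rho$.

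So the degenerate points lie in at most two slabs, whose contribution is at most $2\Psi_0(G)$. We remove these slabs, which does not increase $\Psi_k$, and we apply Lemma \ref{descent} at scale $\rho_k$ with $\Psi=\Psi_{k-1}$.
\end{proof}

\subsection{The quadratic model}

Here $\kappa=0$. In suitable orthonormal coordinates $\xi=(y,y_0)\in\R^{n-1}\times\R$, we have $Q=\frac12(|y|^2-y_0^2)$. For a unit vector $\omega\in\R^{n-1}$, let $\Pi_\omega\xi$ be the projection of $y$ on $\omega^\perp$, and let
\[
L_\omega\xi=\frac{\omega\cdot y-y_0}{\sqrt2},\qquad L'_\omega\xi=\frac{\omega\cdot y+y_0}{\sqrt2},\qquad\text{so that}\quad Q(\xi)=L_\omega\xi\,L'_\omega\xi+\tfrac12|\Pi_\omega\xi|^2 .
\]
The sets $\{L_\omega\xi=c\}$ are the \emph{null hyperplanes}. An \emph{$s$-box} is a set $\xi^0+C_2s\,g(B)$, where $\xi^0\in B$, the linear map $g$ preserves $Q$, $\|g\|\leq s^{-1}$, and $C_2=C_2(n)$ is large. The part in $B$ of an $s$-cube lies in an $s$-box. So does a subset of $B$ on which $L_\omega$ varies by $O(s^2)$ and $\Pi_\omega$ by $O(s)$: take the map $g$ that multiplies $L_\omega$ by $s$ and $L'_\omega$ by $s^{-1}$.

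The next lemma is the main point of the paper. It provides one partition that works for all null hyperplanes at the same time.

\begin{lemma}\label{null}
Let $s=\rho^{1/2}$ and $\theta=s^\eta$. Give each $s$-cube $\sigma$ meeting $B$ a weight $\mu(\sigma)>0$, with $\sum\mu(\sigma)\lesssim1$. Then these cubes can be grouped into disjoint sets $P\in\cP$, with each $P\cap B$ contained in a $\theta$-box, such that
\begin{equation}\label{Z}
\|G\|_p\lesssim Z(G):=\theta^{-\eta}\Big(\sum_{P\in\cP}\|G_P\|_p^2\Big)^{1/2}+\theta^{-1-\eta}\Big(\sum_\sigma\mu(\sigma)^{-\gamma p}\|G_\sigma\|_p^p\Big)^{1/p}
\end{equation}
for every $O(\rho)$-family $G$ for $Q$ whose points are within $O(\rho)$ of some null hyperplane.
\end{lemma}

\begin{proof}
For a null hyperplane $\Gamma$, let $\Sigma(\Gamma)$ be the set of cubes whose center is within $ns$ of $\Gamma$. We choose $\Gamma_1,\Gamma_2,\dots$ successively, so that
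\[
\cC_i=\Sigma(\Gamma_i)\setminus(\cC_1\cup\dots\cup\cC_{i-1})
\]
has the largest possible weight. All the cubes are used after $O(s^{-n})$ steps. The sequence $\mu(\cC_i)$ is nonincreasing, so for all $\Gamma$ and $J$,
\begin{equation}\label{greedy}
\mu\Big(\Sigma(\Gamma)\cap\bigcup_{i\geq J}\cC_i\Big)\leq\mu(\cC_J)\lesssim J^{-1}.
\end{equation}
Let $\omega_i$ be the unit vector of $\Gamma_i$. We divide the unit sphere of $\R^{n-1}$ into cells $\Omega$ of diameter at most $\theta$, so that each ball of radius $\theta$ meets $O(1)$ cells, and we pick $\omega_\Omega\in\Omega$. For each $\Omega$, we tile $\R^n$ by the sets where $L_{\omega_\Omega}$ lies in an interval of length $\theta^2$ and $\Pi_{\omega_\Omega}$ in a cube of side $\theta$. We group the cubes of $\bigcup_{\omega_i\in\Omega}\cC_i$ according to the tile that contains their center. This defines $\cP$. Since $s\leq\theta^2$, each $P\cap B$ lies in a $\theta$-box.

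Now let the points of $G$ be within $O(\rho)$ of $\Gamma=\{L_\omega\xi=c\}$. They belong to cubes of $\Sigma(\Gamma)$, and on the spectrum of each $G_\alpha$ we have
\[
\tau-cL'_\omega\xi=\tfrac12|\Pi_\omega\xi|^2+O(s^2).
\]
This is a cylinder over an elliptic paraboloid of dimension $n-2$. By Proposition \ref{BD}, for $s\leq r\leq1$, we can decouple with loss $s^{-\eps}$ into any groups whose images under $\Pi_\omega$ lie in boundedly overlapping balls of radius $O(r)$. (For $n=2$ there are $O(1)$ groups and this is trivial.) We take $\eps=\eta^2/2$ and split $G$ according to the cells.

\step{a}{The cells at distance less than $\theta$ from $\omega$.}
There are $O(1)$ such cells, and we fix one. We have $\Pi_{\omega_\Omega}=\Pi_\omega+O(\theta)$, so $\Pi_\omega$ varies by $O(\theta)$ on each set $P$ of this cell. Conversely, let $\xi,\tilde\xi$ be points of $G$ with $|\Pi_\omega(\xi-\tilde\xi)|\lesssim\theta$. Then $|\Pi_{\omega_\Omega}(\xi-\tilde\xi)|\lesssim\theta$. Since $(\omega_\Omega-\omega)\cdot\omega=O(\theta^2)$, we also have
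\[
L_{\omega_\Omega}(\xi-\tilde\xi)=L_\omega(\xi-\tilde\xi)+\tfrac1{\sqrt2}(\omega_\Omega-\omega)\cdot(y-\tilde y)=O(\theta^2).
\]
So the groups $G_P$ have the required bounded overlap at scale $r=\theta$. This part of $G$ is controlled by the first term of \eqref{Z}.

\step{b}{The other cells.}
For $J=1,2,4,\dots$, let $G^J$ be the part of $G$ in those $\cC_i$ with $J\leq i<2J$ that belong to these cells. We decouple $G^J$ at scale $r=s$, grouping the cubes by the projection $\Pi_\omega$ of their centers. Each group lies within $O(s)$ of a line with direction $(\omega,1)$. Along this line, $L_{\omega_i}$ has a derivative of size $\approx|\omega_i-\omega|^2\geq\theta^2$. So a group contains $O(\theta^{-2})$ cubes of each $\cC_i$, and $O(J\theta^{-2})$ cubes in total. Proposition \ref{flat} gives
\[
\|G^J\|_p\lesssim s^{-\eps}(J\theta^{-2})^\gamma\Big(\sum_{\sigma\in\Sigma(\Gamma)\cap\bigcup_{i\geq J}\cC_i}\|G_\sigma\|_p^2\Big)^{1/2}.
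\]
By H\"older's inequality and \eqref{greedy}, the last factor is at most a constant times
\[
J^{-\gamma}\Big(\sum_\sigma\mu(\sigma)^{-\gamma p}\|G_\sigma\|_p^p\Big)^{1/p}.
\]
The powers of $J$ cancel. Summing over the $O(\log s^{-1})$ values of $J$, we obtain the second term of \eqref{Z}.
\end{proof}

We say that a set $S$ is \emph{$h$-flat} if $|Q(\xi-\tilde\xi)|\leq h$ for all $\xi,\tilde\xi\in S$.

\begin{prop}\label{quadric}
For $\eta\in(0,\frac12]$, there is $A=A(n,\eta)$ such that every $h$-family for $Q$ with $0<h\leq1$ satisfies
\[
\Dec(B)\leq Ah^{-\eta}\max\{\Dec(S):S\text{ is $h^{1-\eta}$-flat}\}.
\]
\end{prop}

\begin{proof}
Let $\rho=\rho(n,\eta)$ be small. For $h\geq\rho^{2M}$, we cut $B$ into a bounded number of flat cubes, and this fixes $A$. Let $h<\rho^{2M}$, assume the result for all parameters in $[2h,1]$, and denote by $D_*$ the right side of the desired inequality.

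Consider an $s$-box with $s\geq\rho^M$ and $C_2^2s^{2\eta}\leq1$. We use the variables
\[
\frac{g^{-1}(\xi-\xi^0)}{C_2s},\qquad\frac{\tau-Q(\xi^0)-\nabla Q(\xi^0)\cdot(\xi-\xi^0)}{(C_2s)^2}.
\]
Since $\|g^{-1}\|=\|g\|$, the part of the family in the box becomes an $hs^{-2}$-family for $Q$. A set that is $(hs^{-2})^{1-\eta}$-flat in the new variables is $h^{1-\eta}$-flat in the old ones. The induction hypothesis therefore gives
\begin{equation}\label{box}
\Dec(\text{$s$-box})\leq s^{2\eta}D_* .
\end{equation}

Let $F$ be a subfamily, normalized by $\sum\|F_\alpha\|_p^2=1$. For $1\leq k\leq n$, let $Z_k$ be given by Lemma \ref{null} with $\rho_k$ in place of $\rho$, with parameters $s_k$ and $\theta_k$, and with the weights
\[
\mu(\sigma)=s_k^n+\sum_{\xi^\alpha\in\sigma}\|F_\alpha\|_p^2 .
\]
Then $\Psi_k=\cN_\rho+\sum_{j=1}^k(\rho_j^\eta\cT_{\rho_j}+Z_j)$ is a local seminorm at scale $\rho_{k+1}$. We claim that $\|G\|_p\lesssim\Psi_k(G)$ for all $G$ of type $(V,C_1\rho_{k+1})$ with $\dim V=k$.

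This is clear for $k=0$. For $k\geq1$, it follows from Lemma \ref{descent} and the case $k-1$ if there is no $\rho_k$-degenerate point. Otherwise, since $H=H^{-1}$ is constant, there is a unit vector $e\in E$ with $\pi_EHe=O(\rho_k)$. Then $Q(e)=O(\rho_k)$, so $e=\pm(\omega,-1)/\sqrt2+O(\rho_k)$ for some $\omega$. Moreover, for two points of $G$,
\[
e\cdot(\xi-\tilde\xi)=He\cdot\big(v(\xi)-v(\tilde\xi)\big)=O(\rho_k).
\]
So the points are within $O(\rho_k)$ of a null hyperplane, and $\|G\|_p\lesssim Z_k(G)$. The claim is proved.

We take $k=n$ and $G=F$. For $\rho$ small, \eqref{box} applies to all the cubes and boxes that occur in $\Psi_n$. It gives $\cN_\rho(F)\leq\rho^{2\eta}D_*$ and $\cT_{\rho_j}(F)\lesssim D_*$. For the $s_j$-cubes it gives $\|F_\sigma\|_p\leq\theta_j^2D_*\mu(\sigma)^{1/2}$. As $\frac p2-\gamma p=1$, we get
\[
Z_j(F)\lesssim(\theta_j^{\eta}+\theta_j^{1-\eta})D_* .
\]
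Hence $\|F\|_p\leq C\rho^{\eta^2}D_*$, where $C$ depends only on $n$ and $\eta$. Choosing $\rho$ with $C\rho^{\eta^2}\leq1$ closes the induction.
\end{proof}

\subsection{General symbols}

We now combine the two models. We denote by $d(\ell)$ the maximum of $\Dec(S)$ over the sets $S$ of diameter at most $\ell$.

\begin{prop}\label{reduction}
Assume \eqref{hyp} and let $0<\delta\leq1$. Consider a family with $\xi^\alpha\in K$, such that
\[
|\xi-\xi^\alpha|\lesssim\delta^2\quad\text{and}\quad|\tau-\varphi(\xi)|\lesssim\delta^3
\]
on the spectrum of $F_\alpha$. Then $\Dec(K)\lesssim\delta^{-\eps}d(\delta)$ for all $\eps>0$.
\end{prop}

\begin{proof}
Let $\eta>0$ be small. We may assume that $\delta$ is small in terms of $\eta$ and that the $F_\alpha$ are nonzero. Choose $\ell\in[\delta,\delta^\eta]$ maximizing $\ell^{-\eta}d(\ell)$. We will show that $\ell\leq\delta^{1-\eta}$. Together with the trivial bound $d(\ell_1)\lesssim(\ell_1/\ell_2)^nd(\ell_2)$ for $\ell_1\geq\ell_2$, this gives
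\[
\Dec(K)\lesssim\delta^{-n\eta}d(\delta^\eta)\leq\delta^{-(n+1)\eta}d(\ell)\lesssim\delta^{-(2n+1)\eta}d(\delta),
\]
as desired. Suppose then that $\ell>\delta^{1-\eta}$. By maximality,
\begin{equation}\label{gain}
d(s\ell)\leq s^\eta d(\ell)\qquad\text{for }\delta^\eta\leq s\leq1 .
\end{equation}
With $M=M(n,\eta)$ as in Proposition \ref{cubic}, we set
\[
\lambda=\delta^{\frac\eta{16M}},\qquad\rho\approx\lambda^4,\qquad\nu=\frac{\eta^2}{32M},\qquad\theta^2=\ell\,\delta^{-\nu}\lambda^{-2}.
\]
Then $\delta^\nu=\lambda^{\eta/2}$, $\rho^M\approx\delta^{\eta/4}$, $\ell/\theta^2=\lambda^{2+\eta/2}$ and $\theta\leq\delta^{3\eta/8}$.

Take a set $S$ of points of the family with diameter at most $\ell$ and $\Dec(S)=d(\ell)$. We center at a point of $S$, subtract the tangent plane, normalize the Hessian and rescale parabolically by a factor $\approx\ell$. In the new variable $\zeta$, we have $S\subset B$ and the symbol is
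\[
Q(\zeta)+\ell\varphi_3(\zeta)+O(\ell^2).
\]
Here $\varphi_3$ is a cubic form with bounded coefficients, and $|\varphi_3|\approx1$ on the unit null vectors of $Q$ by \eqref{hyp} and compactness. We obtain an $h$-family for $Q+\ell\varphi_3$ with
\[
h\lesssim\delta^2/\ell+\delta^3/\ell^2+\ell^2\lesssim\ell\delta^\eta .
\]
In particular, it is an $O(\ell)$-family for $Q$. Proposition \ref{quadric}, with $\nu$ in place of $\eta$, gives an $\ell\delta^{-\nu}$-flat set $S'\subset S$ such that
\[
d(\ell)\lesssim\lambda^{-\eta/2}\Dec(S').
\]
We show that $\Dec(S')\lesssim\lambda^\eta d(\ell)$, which is a contradiction for small $\delta$.

\step{a}{The diameter of $S'$ in the variable $\zeta$ is at most $\lambda$.}
Its diameter in the original variable is $O(\lambda\ell)$, and we use \eqref{gain}.

\step{b}{There are $\zeta^0,\zeta^1\in S'$ with $|\zeta^1-\zeta^0|\geq\lambda$.}
The unit vector $e$ along $\zeta^1-\zeta^0$ satisfies $|Q(e)|\leq\theta^2$. After an orthogonal map that preserves $Q$, we may assume that $e=(1,0,0)+O(\theta^2)$. For $\zeta\in S'$, flatness and polarization give $\nabla Q(e)\cdot(\zeta-\zeta^0)=O(\theta^2)$. Hence $\zeta_2-\zeta^0_2=O(\theta^2)$, and flatness then gives $(\zeta-\zeta^0)''=O(\theta)$. We write
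\[
\zeta=\zeta^0+C(\xi_1,\theta^2\xi_2,\theta\xi''),
\]
with $C$ such that $S'$ lies in $\frac12B$ in the variable $\xi$. After we subtract an affine function and divide by $C^2\theta^2$, the symbol $Q+\ell\varphi_3$ becomes
\[
Q(\xi)+\kappa'\xi_1^2+\tfrac\kappa6\xi_1^3+O(\theta),\qquad|\kappa'|\lesssim|\kappa|\approx\ell/\theta^2 .
\]
We remove $\kappa'\xi_1^2$ by taking $\xi_2+\kappa'\xi_1$ as second coordinate. We obtain an $h'$-family for $\psi_\kappa$ with $h'\lesssim\theta+h/\theta^2\lesssim\delta^{3\eta/8}$. For $\delta$ small, we have $h'\leq\rho^M$ and $\rho\leq|\kappa|\leq1$, so Proposition \ref{cubic} applies. If $|I|\geq\rho^M$, then $|I|\geq\theta$, and the set $S'\cap\{\xi_1\in I\}$ has diameter $O(|I|\ell)$ in the original variable. By \eqref{gain}, we get $\Dec(S')\lesssim\rho^\eta d(\ell)\leq\lambda^\eta d(\ell)$.
\end{proof}

\section{Exponential sums and maximal estimates}\label{applications}

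\subsection{Exponential sums}

\begin{proof}[Proof of Theorem \ref{sums}]
By covering, we may assume that $N^2\leq R\leq N^3$. The case $q=2$ follows from Plancherel's theorem, so by H\"older's inequality it is enough to treat $q=p$. Let $z_0$ be the center of $B_R$. The family
\[
c_\xi\,e^{i(x\cdot\xi+t\varphi(\xi))}\chi\big((z-z_0)/R\big),\qquad\xi\in\Lambda,
\]
satisfies the assumptions of Proposition \ref{reduction} with $\delta=R^{-1/3}$. Corollary \ref{lossy}, with $s=N^{-1}$ and $\ell=\delta$, gives $d(\delta)\lesssim N^\eps(NR^{-1/3})^\gamma$. This proves the estimate.

For the sharpness, take $\xi^0$ in the interior of $K$ and a unit null vector $\zeta$ of $\varphi''(\xi^0)$. Let $c>0$ be small, $L=\lceil cNR^{-1/3}\rceil$, $\Lambda=\{\xi^0+j\zeta/N:0\leq j<L\}$ and $c_\xi=1$. On $\Lambda$, the symbol is affine up to $O(c^3/R)$. So, on the ball of radius $R$ centered at $0$, the sum has modulus $\gtrsim L$ wherever $(x+t\nabla\varphi(\xi^0))\cdot\zeta/N$ is within $c/L$ of $2\pi\Z$. This is a proportion $\gtrsim1/L$ of the ball, and the left side is $\gtrsim L^{\frac12-\frac1q}\|c\|_{\ell^2}$.
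\end{proof}

\begin{remark}
By scaling and periodicity, we get a Strichartz estimate without power loss on the torus. If $0<a<1$, $T\geq N^{3-a}$ and $f$ has frequencies of size $\approx N$, then
\[
\|e^{it|D|^a}f\|_{L^p(\mathbb T^n\times[0,T])}\lesssim N^\eps T^{1/p}\|f\|_{L^2(\mathbb T^n)}.
\]
\end{remark}

\subsection{The maximal estimate}

We first combine Proposition \ref{reduction}, for $\delta=s^{1/2}$, with Corollary \ref{lossy}. This halves the exponent of the loss in \cite{BD17}.

\begin{cor}\label{half}
Assume \eqref{hyp} and let $0<s\leq1$. Consider a family with points in $K$ and with $O(1)$ points in each ball of radius $s$. Suppose that $|\xi-\xi^\alpha|\lesssim s$ and $|\tau-\varphi(\xi)|\lesssim s^2$ on the spectrum of $F_\alpha$. Then $\Dec(K)\lesssim s^{-\eps-\gamma/2}$.
\end{cor}

We apply decoupling on longer and longer tubes of width $R^{1/2}$, as in the refined estimates of \cite{DGL,GIOW}.

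\begin{proof}[Proof of \eqref{max}]
We may assume that $R$ is large and, after enlarging $K$ slightly, that $\widehat f$ is smooth. Let $u=\chi(0,t/R)\,e^{it\varphi(D)}f$. We have $\|u\|_2^2\lesssim R\|f\|_2^2$, and $|\tau-\varphi(\xi)|\leq R^{-1}$ on the spectrum of $u$. Let $r=R^{1/2}$ and
\[
A_0=\int\big(|u|^p*w_r\big)^{2/p}dz .
\]

\step{a}{Control of the maximal function by $A_0$.}
Let $t(x)\in[-R,R]$ be measurable. We tile $\R^{n+1}$ by cubes $U$ of side $r$ and set $X_U=\{x:(x,t(x))\in U\}$, so that $|X_U|\leq r^n$. By Proposition \ref{weights}, for all $z\in U$,
\[
\int_{X_U}|u(x,t(x))|^pdx\lesssim\int_{2U}|u|^p*w_1\lesssim r^{n+1}\,|u|^p*w_r(z).
\]
H\"older's inequality on each $X_U$ gives
\begin{equation}\label{A0}
\int|u(x,t(x))|^2dx\lesssim r^{2\gamma n}\,r^{(n+1)(\frac2p-1)}A_0=r^{-2\gamma}A_0 .
\end{equation}

\step{b}{Control of $A_0$.}
Fix a large integer $J$ and dyadic numbers $s_j\approx r^{-1+2^{-j}}$, $0\leq j\leq J$, so that $s_{j+1}^2\approx s_j/r$. We decompose $u$ with a smooth partition of unity in $\xi$, indexed by the $s_J$-cubes. For an $s_j$-cube $\sigma$ with $j\geq1$, let $u_\sigma$ be the sum of the pieces indexed by cubes in $\sigma$. If $u_\sigma\neq0$, we pick $\xi^\sigma\in K$ within $O(s_j)$ of $\sigma$ and we set, with $C$ large,
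\[
U_\sigma=\big\{|x+t\nabla\varphi(\xi^\sigma)|^2+s_j^2t^2\leq C^{2j}r^2\big\},\qquad
A_j=\sum_{\sigma\ s_j\text{-cube}}\int\big(|u_\sigma|^p*w_{U_\sigma}\big)^{2/p}dz .
\]
For $j=0$ there is a single piece $u_\sigma=u$, and $U_\sigma$ is the ball of radius $r$.

Let $\sigma'$ run over the $s_{j+1}$-cubes in $\sigma$. On the polar set $U_\sigma^\circ$, we have $|\xi|\lesssim1/r$ and $|\tau-\nabla\varphi(\xi^{\sigma'})\cdot\xi|\lesssim s_j/r$. So, after adding $U_\sigma^\circ$ to the spectrum of $u_{\sigma'}$, we still have $|\xi-\xi^{\sigma'}|\lesssim s_{j+1}$ and $|\tau-\varphi(\xi)|\lesssim s_{j+1}^2$. We use Corollary \ref{half} for $j=0$ and Corollary \ref{lossy} for $j\geq1$, and we localize by Proposition \ref{weights}. This gives
\[
\big(|u_\sigma|^p*w_{U_\sigma}\big)^{2/p}\lesssim R^\eps D_j^2\sum_{\sigma'}\big(|u_{\sigma'}|^p*w_{U_\sigma}\big)^{2/p},
\]
where $D_0=s_1^{-\gamma/2}$ and $D_j=(s_j/s_{j+1})^\gamma$ for $j\geq1$. By Jensen's inequality, $\int g^{2/p}\leq\int(g*w_{U_{\sigma'}})^{2/p}$ for $g\geq0$. Moreover $2U_\sigma\subset U_{\sigma'}$, so $w_{U_\sigma}*w_{U_{\sigma'}}\lesssim w_{U_{\sigma'}}$. Therefore $A_j\lesssim R^\eps D_j^2A_{j+1}$.

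For $j=J$, the spectrum of $u_\sigma$ lies in a translate of $O(rs_J)U_\sigma^\circ$. Proposition \ref{weights} gives $A_J\lesssim(rs_J)^{n+1}\|u\|_2^2$. Since $D_0\cdots D_{J-1}\lesssim r^{\gamma/4}r^{\gamma/2}$, we obtain
\[
A_0\lesssim R^{J\eps}\,r^{(n+1)2^{-J}}\,r^{3\gamma/2}\,R\,\|f\|_2^2 .
\]
We insert this in \eqref{A0} and note that $r^{-\gamma/2}=R^{-\frac1{4(n+2)}}$. Taking $J$ large and then $\eps$ small, we get \eqref{max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ have frequencies $|\xi|\approx\lambda\geq1$. By Remark \ref{frac}, scaling and \eqref{max} with $R=\lambda^a$, its maximal function has norm $O(\lambda^{a\beta}\|f\|_2)$ in $L^2$. We choose $\beta$ with $a\beta<s$ and we sum over dyadic $\lambda$. The frequencies $|\xi|\lesssim1$ are handled by the Sobolev embedding in $t$. In particular, for almost every $x$, the Littlewood--Paley series of $e^{it|D|^a}f(x)$ converges uniformly in $|t|\leq1$. Its terms are continuous in $t$, and \eqref{conv} follows.
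\end{proof}

\subsection{A resonant example}

We prove the last statement of Theorem \ref{maximal}. The example is the product of a travelling front of width $R^{1/3}$ in a null direction and of a lattice of frequencies as in \cite{BBCRV,B16}. As in \cite{LR}, a drift spreads the points where the lattice refocuses.

Let $n\geq3$, $b\in[0,1]^{n-2}$ and
\[
\varphi(\xi)=Q(\xi)+(\xi_1-\xi_2)^3+\xi_1+b\cdot\xi''.
\]
A null vector of $Q$ with $\zeta_1=\zeta_2$ is zero, so \eqref{hyp} holds on a small ball $K$ centered at $0$. Let $N$ be a large integer, $R=N^{3n}$, and let $c>0$ be small. Let $\widehat f$ be the indicator function of the union $S$ of the sets
\[
|\xi_1|\leq cR^{-1/3},\quad|\xi_2|\leq c/R,\quad|\xi''-k/N|\leq c/R,\qquad k\in\Z^{n-2},\ |k|\leq cN .
\]
We have $|S|\approx N^{-2}R^{1-n}$. Suppose that $x\in[-R,R]^n$, $t=4\pi N^2j\in[0,R]$ with $j\in\Z$, and
\begin{equation}\label{res}
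|x_1+t|\leq R^{1/3},\qquad\operatorname{dist}(x''+tb,\,2\pi N\Z^{n-2})\leq1 .
\end{equation}
Then $x\cdot\xi+t\varphi(\xi)\in2\pi\Z+O(c)$ on $S$, so that $|e^{it\varphi(D)}f(x)|\gtrsim|S|$.

For each $x_1\in[-R/2,0]$, the first condition in \eqref{res} holds for $J=\lfloor N^{n-2}/20\rfloor$ consecutive admissible values of $j$. The second one says that $x''/(2\pi N)$ lies in the ball of $(\R/\Z)^{n-2}$ with center $-2Njb$ and radius $1/(2\pi N)$. If $b$ is uniformly distributed, the expected number of $0<|j|<J$ such that $2Njb$ is within $1/N$ of $\Z^{n-2}$ is $O(1)$. So, with probability at least $\frac12$, any $J$ consecutive balls have bounded overlap, and they cover a set of measure $\gtrsim1$. By Fatou's lemma, some $b$ has this property for infinitely many $N$. For these $N$,
\[
\Big\|\sup_{|t|\leq R}\big|e^{it\varphi(D)}f\big|\Big\|_2^2\gtrsim R^n|S|^2\approx RN^{-2}\|f\|_2^2=R^{1-\frac2{3n}}\|f\|_2^2 .
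\]
This ends the proof of Theorem \ref{maximal}. \qed

\appendix

\section{Useful estimates}\label{useful}

The first proposition is the usual uncertainty principle. It holds in any dimension $d$, and $U^\circ$ denotes the polar of the ellipsoid $U\subset\R^d$.

\begin{prop}\label{weights}
\begin{enumerate}
\item We have $w_U(z+z')\approx w_U(z)$ if $|z'|_U\lesssim1$, and $w_U*w_{U'}\approx w_{U'}$ if $2U\subset U'$.
\item If the spectrum of $G$ has diameter $O(1)$, then $\|G\|_{q'}\lesssim\|G\|_q$ for $0<q\leq q'\leq\infty$. If it lies in a translate of $AU^\circ$ with $A\geq1$, then for $0<q<\infty$,
\[
|G|^q\lesssim A^d\,|G|^q*w_U,\qquad\int(|G|^p*w_U)^{2/p}\lesssim A^d\|G\|_2^2 .
\]
\item Let $q\geq2$. Suppose that $\|\sum G_i\|_q^2\leq A\sum\|G_i\|_q^2$ for all $G_i$ with spectra in $S_i+U^\circ$. Then, for all $G_i$ with spectra in $S_i$,
\[
\Big(\Big|\sum G_i\Big|^q*w_U\Big)^{2/q}\lesssim A\sum\big(|G_i|^q*w_U\big)^{2/q}.
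\]
\end{enumerate}
\end{prop}

\begin{proof}
We may take $U$ to be the unit ball. The first point follows from the subadditivity of the square root of a norm, which also gives $|\chi|^q*w_1\approx w_1$. In the second point, the first bound is Nikolskii's inequality. The next one is its rescaled form for $G\chi(z-\cdot)$. For the last one, we bound $|G|$ by its supremum on each unit cube and use $2/p\leq1$. For the third point, we apply the assumption to the functions $G_i\chi(z-\cdot)$, convolve in $z$ with $w_1$ and use Minkowski's inequality.
\end{proof}

The next estimate follows by interpolation between $L^2$ and $L^\infty$.

\begin{prop}\label{flat}
If $G_1,\dots,G_L$ have spectra in boundedly overlapping balls of the same radius, then $\|\sum G_i\|_p\lesssim L^\gamma(\sum\|G_i\|_p^2)^{1/2}$.
\end{prop}

We use the multilinear Kakeya inequality of \cite{BCT,Guth}, with the dependence on the transversality given in \cite[Theorem 1]{CV}.

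\begin{prop}\label{kakeya}
Let $\mathbb T_0,\dots,\mathbb T_k$ be finite sets of infinite tubes of radius $r$ in $\R^{k+1}$, with coefficients $c_T\geq0$. Suppose that the unit directions of any $T_0\in\mathbb T_0,\dots,T_k\in\mathbb T_k$ have a determinant of modulus at least $\nu$. Then
\[
\int\prod_{j=0}^k\Big(\sum_{T\in\mathbb T_j}c_T\mathbf 1_T\Big)^{1/k}\lesssim\nu^{-1/k}r^{k+1}\prod_{j=0}^k\Big(\sum_{T\in\mathbb T_j}c_T\Big)^{1/k}.
\]
\end{prop}

The following proposition is contained in \cite{BD15} for $\iota=0$ and in \cite[Theorem 1.2]{BD17} for $\iota=1$.

\begin{prop}\label{BD}
Let $Q_0$ be a nondegenerate quadratic form on $\R^d$ with $\iota\in\{0,1\}$ negative eigenvalues, and let $2\leq q\leq\frac{2(d+2)}d$ and $0<s\leq1$. Let $\xi^i$ be bounded points, with $O(1)$ of them in each ball of radius $s$. If $|\xi-\xi^i|\lesssim s$ and $|\tau-Q_0(\xi)|\lesssim s^2$ on the spectrum of $G_i$, then
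\[
\Big\|\sum G_i\Big\|_q\lesssim s^{-\eps-\iota(\frac12-\frac1q)}\Big(\sum\|G_i\|_q^2\Big)^{1/2}.
\]
By Fubini's theorem, the same holds if the $G_i$ depend on additional variables.
\end{prop}

Finally, we pass to general symbols by the iteration of \cite{PS}.

\begin{cor}\label{lossy}
For a family as in Corollary \ref{half} and $s\leq\ell\lesssim s^{1/2}$, we have $d(\ell)\lesssim s^{-\eps}(\ell/s)^\gamma$.
\end{cor}

\begin{proof}
Let $\ell'=\max(s,\ell^{3/2})$. On a ball of radius $O(\ell)$, the symbol equals its Taylor polynomial of degree two up to $O(\ell'^2)$. We rescale and apply Proposition \ref{BD} with $\iota=1$ to groups of diameter at most $\ell'$. This gives $d(\ell)\lesssim s^{-\eps}(\ell/\ell')^\gamma d(\ell')$. For small $s$, two such steps reach the scale $s$.
\end{proof}

\end{document}
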